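\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fh{{\mathfrak h}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fr{{\mathfrak r}}
\def\gl{{\mathfrak{gl}}}
\def\bs{{\mathbf s}}
\def\wW{{\widetilde W}}
\def\wY{{\widetilde Y}}
\def\coker{\operatorname{coker}}
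\def\codim{\operatorname{codim}}
\def\diag{\operatorname{diag}}
\def\Hom{\operatorname{Hom}}
\def\ind{\operatorname{ind}}
\def\rk{\operatorname{rk}}
\def\sign{\operatorname{sign}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Symplectic leaves for directed networks]{Symplectic Leaves for Directed Networks in an Annulus and on Other Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gekhtman, Shapiro and Vainshtein constructed Poisson brackets on the space of rational loops in a Grassmannian for which the boundary measurement map of every network in an annulus is Poisson. We determine the symplectic leaves of these brackets, and of their analogs for any compact oriented surface with boundary. To a boundary measurement we attach a system of curves, its strands, with a monodromy along each closed strand. Measurements with given strands form an irreducible Poisson variety. We decide when it is nonempty, find its dimension, and parametrize it by one network, through a generically finite map of known degree. Torus orbits of leaves are the connected components of the level sets of the monodromy. In the annulus we prove that these level sets are connected and list all of them.
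\end{abstract}

\maketitle

\section{Introduction}

Postnikov \cite{Po} parametrized cells in Grassmannians by weighted directed graphs in a disk. Gekhtman, Shapiro and Vainshtein showed that his boundary measurement map is Poisson \cite{GSV1}, and then passed from the disk to an annulus \cite{GSV2}. There the measurements belong to the space $LG_k(n)$ of rational loops in the Grassmannian $G_k(n)$. Their main theorem \cite[Theorem~4.7]{GSV2} provides brackets $\cP^{n_1}_{\alpha,\beta}$ on $LG_k(n)$ that make the measurement map of every network Poisson. The case $\alpha=-\beta$ contains the trigonometric R-matrix bracket on rational matrices. The proof relies on a realization theorem, which produces a network, usually a very large one, for each given loop.

Two questions remain: what are the symplectic leaves, and which networks parametrize them? In a disk both have complete answers. Torus orbits of leaves are the open positroid varieties \cite{GY,KLS}, and each of them is parametrized birationally by a reduced graph \cite{Po,MS}. We answer both questions for the annulus, and most of the answer holds on every compact oriented surface with boundary.

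We recover from a boundary measurement, without reference to a network, a system of curves $\bs$ that plays the role of zig-zag paths. A closed curve $\gamma\in\bs$ comes with a multiplicity $r_\gamma$ and a conjugacy class $M_\gamma$ in $GL_{r_\gamma}$. The measurements with a given $\bs$ form an irreducible Poisson variety $\cM_\bs$. It is the closure of the image of one explicit network, whose measurement map has degree $\prod r_\gamma!$. Leaves are cut out of $\cM_\bs$, up to a torus action and passage to connected components, by fixing the classes $M_\gamma$. For the annulus we obtain a bijection between torus orbits of leaves in $LG_k(n)$ and an explicit list of triples, each consisting of a periodic permutation and two conjugacy classes. On surfaces other than the disk and the annulus we do not know whether all level sets of the $M_\gamma$ are connected, or which special classes occur.

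Noncommutative and quantum versions of the brackets of \cite{GSV2} were found in \cite{AOS,Ch}. As far as we know, leaves were described only for special loops: for the polynomial loop group, where the strata are double Bruhat cells \cite{Wi,FM}, and for the related trigonometric zastava spaces \cite{FKRD}. Smith forms classify the leaves of the rational R-matrix bracket on monic matrix polynomials \cite{Sh}. That measurement maps in an annulus may be finite without being birational was pointed out in \cite{GSV2}; see also \cite{LP,Che}. Weights of zig-zag paths appear as Casimir functions in \cite{GK}. The principle that fixing monodromies along strands gives a symplectic space is familiar for moduli of constructible sheaves \cite{STWZ,KL,CL}, where the strands are prescribed in advance.

Several tools are borrowed. Reduction along cuts follows Fock and Rosly \cite{FoRo}, and minimal realizations are modeled on \cite{CR}. We refine pairs of filtrations as in \cite{GP,Lu}. The description of leaves through orbits of a Lagrangian subgroup is in the spirit of \cite{LY}, and in the disk it is close to the description by vector bundles due to Hua and Polishchuk \cite{HP}.

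Here is an outline of the paper.

In Section~\ref{sec:real} we present the space of boundary measurements as a union of smooth finite-dimensional Poisson varieties, see Propositions~\ref{minimal} and~\ref{bracket}.

In Section~\ref{sec:leaves} we define strands and monodromies and describe the symplectic leaves, see Theorem~\ref{leaves}.

In Section~\ref{sec:strata} we study the varieties $\cM_\bs$. Theorem~\ref{strata} gives a combinatorial criterion for $\cM_\bs$ to be nonempty, its irreducibility, its parametrization by a network, and the dimensions of $\cM_\bs$ and of its leaves.

In Section~\ref{sec:annulus} we return to $LG_k(n)$ and complete the classification, see Theorem~\ref{annulus}.

We work over $\C$. The identities we take from \cite{GSV1,GSV2} are between rational functions, so they hold for complex weights.

\section{Networks, cuts and boundary measurements}\label{sec:real}

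\subsection{Networks and realizations}
Let $\Sigma$ be a compact connected oriented surface with $n\ge1$ points marked on its boundary, the \emph{boundary vertices}. Fix disjoint arcs, the \emph{cuts}, that end on $\partial\Sigma$ away from these points and turn $\Sigma$ into a disk $\Delta$. A cut produces two \emph{sides} $a$ and $a'$ of $\Delta$; the cut itself is also called $a$. Sides and boundary vertices are the \emph{ports} of $\Delta$, numbered $1,\dots,m$ counterclockwise. The involution $p\mapsto p'$ interchanges the two sides of each cut and fixes the boundary vertices.

Given integers $d_a\ge0$ with sum $|d|$, put $W_a=W_{a'}=\C^{d_a}$, and put $W_p=\C$ for a boundary vertex $p$. The space $W=\bigoplus_pW_p$ has dimension $\bar n=n+2|d|$. We order its standard basis port by port, taking the basis of $\C^{d_a}$ in opposite orders in $W_a$ and $W_{a'}$. The two copies of a basis vector of $\C^{d_a}$ form a \emph{glued pair}. The component of a vector in the summand $\C^n$ is its \emph{boundary part}.

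Let $L=\prod_pGL(W_p)$, let $\TT$ be its center, and let $T\subset\TT$ be the torus acting on $\C^n$ only. The subgroup $H=\prod_aGL_{d_a}\subset L$ acts in the same way on $W_a$ and $W_{a'}$, and trivially on $\C^n$. Its diagonal torus is $T_H$. The Lie algebras of $L$ and $H$ are $\fl$ and $\fh$.

Let $\pi$ be the free group on letters $\lambda_a$, with a fixed two-sided invariant order. Let $D$ be the Malcev--Neumann skew field of series $\sum_{g\in\pi}y(g)g$ with well-ordered support; for the annulus, $D=\C((\lambda))$. For a subspace $Y\subset W$ consider
\[
\delta\colon Y\otimes D\to\bigoplus_aW_a\otimes D,\qquad \delta(y)_a=y_{a'}-\lambda_ay_a .
\]
Elements of $\ker\delta$ are \emph{solutions}. Their boundary parts form a right subspace $X(Y)\subset D^n$. We call $X(Y)$ a \emph{boundary measurement} and $Y$ its \emph{realization}.

A \emph{network} $N$ on $\Sigma$ is a perfect network in the sense of \cite{GSV2}. Boundary vertices are sources or sinks of degree one, and internal vertices are trivalent, with exactly one incoming edge (white) or exactly one outgoing edge (black). We also allow isolated sources and sinks. The torus $\cF_N$ of edge weights modulo gauge transformations at internal vertices carries the brackets of \cite{GSV2}. They are sums of local contributions, with a parameter $\alpha$ for white vertices and $\beta$ for black ones.

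Suppose that $N$ has $k$ sources and crosses the cut $a$ in $d_a$ points. Cutting gives a network in $\Delta$ with $\bar k=k+|d|$ sources. Its measurement $Y_N\in G_{\bar k}(W)$ is the row span of the matrix of path sums from the sources to all boundary points. It is defined up to $T_H$, and we put $X_N=X(Y_N)$. For the annulus this is the Grassmannian boundary measurement map of \cite{GSV2}, with a suitable choice of the side called $a$. The signs attached to paths in \cite{Po,GSV1,GSV2} amount to changing the signs of some edge weights \cite[Section~3]{Ma}. This preserves the brackets, so we omit them.

\subsection{Minimal realizations}
For a collection $U=(U_a)$ of subspaces $U_a\subset\C^{d_a}$ put $|U|=\sum\dim U_a$, and let $W_U\subset W$ be the sum of the copies of $U_a$ in $W_a$ and $W_{a'}$. Put $Y_U=Y\cap(\C^n\oplus W_U)$. A realization $Y$ of dimension $\bar k=k+|d|$ is \emph{minimal} if
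\begin{align}
\dim(Y\cap W_U)&<|U| &&\text{whenever } |U|>0,\label{M1}\\
\dim Y_U&<k+|U| &&\text{whenever } |U|<|d|.\label{M2}
\end{align}
A dimension count shows that \eqref{M2} is condition \eqref{M1} for $Y^\perp\subset W^*$. Applying \eqref{M1} with $|U|=1$ to $Y$ and to $Y^\perp$, we get
\begin{equation}\label{sides}
Y\cap W_p=0\quad\text{and}\quad Y\to W_p\text{ is onto},\qquad\text{for every side }p.
\end{equation}

We use two known facts. The skew field generated by $\C[\pi]$ in $D$ is the free field \cite{Le}. Over the free field, a matrix $\sum x_iA_i$ with free variables $x_i$ and constant $A_i$ has rank $\min(\codim Y'+\dim\sum A_iY')$, the minimum taken over subspaces $Y'$ of the source \cite[Theorem~1]{FR}. Multiplying the component $a$ of $\delta$ by a new variable $\mu_a$ brings $\delta$ to this form, with variables $\mu_a$ and $\mu_a\lambda_a$. Hence, for every $Y\subset W$,
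\begin{equation}\label{rank}
\dim_D\ker\delta=\max_U\,(\dim Y_U-|U|).
\end{equation}

\begin{proposition}\label{minimal}
{\rm(i)} If $Y$ is minimal, then $\dim X(Y)=k$, a solution is determined by its boundary part, and every vector of $Y$ is the coefficient $y(1)$ of some solution.

{\rm(ii)} Every boundary measurement has a minimal realization, unique up to $H$.
\end{proposition}

\begin{proof}
(i) The first two claims follow from \eqref{rank}, applied to $Y$ and to the subspace of its vectors with zero boundary part. Solutions can be multiplied by $\pi$ on the right, so the space $Y'$ of all $y(1)$ contains all coefficients of all solutions. By \eqref{rank}, $\dim Y'_U=k+|U|$ for some $U$. Then \eqref{M2} gives $|U|=|d|$ and $Y'=Y$.

(ii) Take a realization $Y$ of $X$ with the least $|d|$. If $U$ attains the maximum in \eqref{rank}, then $Y_U$ has the same solutions as $Y$, so $|U|=|d|$. This is \eqref{M2}. If \eqref{M1} fails, choose $U\ne0$ maximizing $\dim(Y\cap W_U)-|U|$. By \eqref{rank}, $\delta$ maps $(Y\cap W_U)\otimes D$ onto $\bigoplus U_a\otimes D$. Hence the image of $Y$ in $W/W_U$ also realizes $X$, a contradiction.

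Let $Y^1,Y^2$ be minimal realizations of $X$. The pairs of their vectors with equal boundary parts form a realization $Y$, whose space at a side is the direct sum of the two given ones. Its solution space has dimension $k$, so $\dim Y_U=k+|U|$ for some $U$. Let $U'$ and $U''$ be the image and the kernel of the projection of $U$ to the first summands. Then
\[
k+|U'|+|U''|\le\dim Y^1_{U'}+\dim(Y^2\cap W_{U''}).
\]
By minimality, $U'$ is everything and $U''=0$. By symmetry, $U$ is the graph of some $h\in H$. Since $\dim Y_U=\dim Y^1$, we get $Y^2=hY^1$.
\end{proof}

For $k=0$ and $k=n$ there is only one boundary measurement, so let $0<k<n$. Conditions \eqref{M1}, \eqref{M2} are King's stability conditions for the quiver representation formed by the projections $Y\rightrightarrows\C^{d_a}$ and the $n$ projections of $Y$ to one copy of $\C$. By \cite{Ki}, minimal realizations form an open subset $\cY_d\subset G_{\bar k}(W)$, which is a principal $H$-bundle over a smooth variety $\cM_d$. The $k$-dimensional boundary measurements form the disjoint union of the $\cM_d$.

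In the annulus, the cases $|U|=1$ and $|U|=d-1$ show that at each $\lambda\in\mathbb P^1$ the map $\delta$ is onto and its kernel embeds into $\C^n$. So $\ker\delta$ is a subbundle of degree $-d$ in the trivial bundle. Every rational loop has a realization \cite[Theorem~3.8]{GSV2}. Thus $\cM_d$ maps bijectively, hence isomorphically, onto the smooth variety of maps $\mathbb P^1\to G_k(n)$ of degree $d$, and $LG_k(n)=\bigsqcup_d\cM_d$. The torus $\TT$ acts by rescaling the coordinates in $\C^n$ and the parameter $\lambda$.

\subsection{Poisson structures on $\cM_d$}
Let $\fp_Y\subset\gl(W)$ be the stabilizer of $Y$. The tangent space to $G_{\bar k}(W)$ at $Y$ is $\gl(W)/\fp_Y$. The trace form identifies the cotangent space with
\[
\fn_Y=\fp_Y^\perp=\{\xi:\ \xi W\subset Y,\ \xi Y=0\}.
\]
By \cite[Theorems 3.3 and 4.3]{GSV1}, the measurement map of any network in $\Delta$ is Poisson for the bracket
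\begin{equation}\label{disk}
\{\varphi,\psi\}=\frac12\sum_{s,t=1}^{\bar n}\sign(t-s)\bigl((\alpha-\beta)\xi_{st}\eta_{ts}+(\alpha+\beta)\xi_{tt}\eta_{ss}\bigr),
\end{equation}
where $\xi=d\varphi$ and $\eta=d\psi$. (The formula in \cite{GSV1} is \eqref{disk} evaluated on the matrix entries in a standard chart.) Write $\xi=\xi_++\xi_0+\xi_-$, where $\xi_0=(\xi_p)\in\fl$, while $\xi_+$ raises the number of the port and $\xi_-$ lowers it. For $x\in\fl$ put $Sx=\sum_{p,q}\sign(p-q)(\tr x_q)\,\mathbf 1_{W_p}$.

\begin{proposition}\label{bracket}
The bracket \eqref{disk} descends to a $\TT$-invariant Poisson bracket on $\cM_d$, given for $\xi,\eta\in\fn_Y\cap\fh^\perp$ by
\begin{equation}\label{block}
-\tfrac12\tr\bigl(((\alpha-\beta)(\xi_+-\xi_-)+(\alpha+\beta)S\xi_0)\,\eta\bigr).
\end{equation}
If $Y_N$ is minimal for generic weights, then $X_N\colon\cF_N\dashrightarrow\cM_d$ is Poisson. In the annulus this bracket is $\cP^{n_1}_{\alpha,\beta}$.
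\end{proposition}

\begin{proof}
Differentials of $H$-invariant functions lie in $\fh^\perp$, that is, $\xi_{a'}=-\xi_a$. The bases of $W_a$ and $W_{a'}$ are ordered oppositely, so the terms of \eqref{disk} with $s,t$ in $W_a$ cancel those with $s,t$ in $W_{a'}$. What remains is \eqref{block}, which is invariant under $H$ and $\TT$. Cutting does not change the internal vertices of $N$, so $X_N$ is Poisson.

In the annulus, glue a disk network that parametrizes a dense subset of $G_{\bar k}(W)$ and has exactly one source in each glued pair. The resulting map $X_N$ to $\cM_d$ is dominant, and it is Poisson for both brackets. Both are given by rational functions on $\cM_d$, so they coincide.
\end{proof}

For $\alpha=\beta$ the bracket is tangent to the orbits of $\TT$ and is log-canonical on each of them. When speaking of leaves we therefore assume $\alpha\ne\beta$, and put $c=(\alpha+\beta)/(\alpha-\beta)$.

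\section{Strands and symplectic leaves}\label{sec:leaves}

\subsection{Strand data}
Write $\wW=W[z^{\pm1}]=\bigoplus_{i\in\Z}W_i$, where $W_{i+m}=zW_i$. For $Y\subset W$ put
\begin{gather*}
\wY=\{v\in\wW:\ v(1)\in Y\},\qquad Y_{ij}=\wY\cap(W_i\oplus\dots\oplus W_j),\\
Z_{ij}=Y_{ij}/(Y_{i+1,j}+Y_{i,j-1}).
\end{gather*}
Pairs $(i,j)$ are taken modulo $(m,m)$. For $v\in Y_{ij}$ we call $v_i$ and $v_j$ its \emph{initial} and \emph{final} components. Since $(1-z)W_i\subset Y_{i,i+m}$, the initial components of $Y_{ij}$, $i\le j\le i+m$, form an exhaustive filtration of $W_i$ with quotients $Z_{ij}$. We call it the \emph{future} filtration. In the same way, the final components form the \emph{past} filtration of $W_j$, again with quotients $Z_{ij}$.

The \emph{strand datum} $\cZ(Y)$ consists of these filtrations and of the isomorphisms between the two copies of each $Z_{ij}$. An element $(g^0,g^\infty)\in L\times L$ acts on such data: $g^0$ moves the future filtrations and their quotients, and $g^\infty$ moves the past ones.

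Lifting bases of the $Z_{ij}$ periodically gives an \emph{adapted basis} of $\wY$. Its initial components form bases of the $W_i$, and so do its final components. Its vectors supported in $[i,j]$ form a basis of $Y_{ij}$. A lift can be changed by $Y_{i,j-1}$ and by $Y_{i+1,j}$. Hence its initial and final components can be prescribed independently within their classes in $Z_{ij}$.

\subsection{Strands and monodromy}
Assume \eqref{sides}. Draw each pair $(i,j)$ with $Z_{ij}\ne0$ as an \emph{arc} in $\Delta$ from port $i$ to port $j$. Condition \eqref{sides} says exactly that no arc joins a side to itself. Regard the arc $(i,j)$ as an edge from $i$ to $j'$ in a directed graph on the ports, and equip $W_p$ with its future filtration and with the past filtration of $W_{p'}=W_p$. We get a space $W_x$ at each vertex and a space $Z_e$ at each edge. The future filtration of $W_x$ has as quotients the spaces of the outgoing edges, and the past filtration those of the incoming edges.

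Any such datum has a \emph{derived} datum of the same kind. Its vertices are the old edges $e$, with the spaces $Z_e$. Its edges are the pairs $ee'$ of consecutive edges. The space $Z_{ee'}$ is the corresponding bigraded piece of $W_x$, where $x$ is the middle vertex. The future filtration of $Z_e$ and the past filtration of $Z_{e'}$ are induced from $W_x$. Zero spaces are discarded.

Derivation preserves the total dimension $\bar n$ of the vertex spaces. It increases the number of vertices unless the graph is a disjoint union of cycles. So after finitely many steps we reach a \emph{terminal} datum, a union of cycles of isomorphisms. Its vertices are labeled by distinct paths in the original graph, and the space at a vertex is a subquotient of $W_p$, where $p$ is the first vertex of the path.

Each cycle traces a curve on $\Sigma$. A cycle avoiding the boundary vertices gives a primitive closed curve $\gamma$, a \emph{closed strand}. Its \emph{multiplicity} $r_\gamma$ is the dimension of its spaces. Its \emph{monodromy} $M_\gamma\in GL_{r_\gamma}$ is the composition of its isomorphisms, defined up to conjugation. The other cycles consist of lines and break at the boundary vertices into $n$ \emph{open strands}. An open strand from $p$ to $q$ gives an isomorphism $W_p\to W_q$, its \emph{weight} $w_p\in\C^*$.

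The strands with their multiplicities form the \emph{strand system} $\bs$ of $Y$. In general, a strand system consists of $n$ open strands, one starting and one ending at each boundary vertex, and of finitely many distinct primitive closed strands with multiplicities. A strand is a sequence of arcs that fit together across the cuts, none of them joining a side to itself. So it is a homotopy class of oriented curves, except that a trivial open strand is of one of two kinds, $(i,i)$ or $(i,i+m)$.

Let $R\subset L\times L$ consist of the pairs with $g_p^0=g^\infty_{p'}$ for all sides and $g_p^0=g_p^\infty=1$ for all boundary vertices.

\begin{proposition}\label{class}
Two strand data lie in the same $R$-orbit if and only if they have the same strand system, the same weights and conjugate monodromies. The stabilizer of a datum in $R$ has dimension $\sum_\gamma\dim C(M_\gamma)$ plus a number depending only on $\bs$. Here $C(M_\gamma)$ is the centralizer of $M_\gamma$.
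\end{proposition}

\begin{proof}
The system $\bs$ determines the graphs and the dimensions at all stages. We claim that every isomorphism of derived data lifts to the data themselves, and that the lifts form an affine space whose dimension depends only on $\bs$.

Split both filtrations, $W_x=\bigoplus Z_{ee'}$. A map that respects them has components $Z_{ee'}\to Z_{\bar e\bar e'}$ with $\bar e\le e$ and $\bar e'\le e'$ in the orders of the filtrations. The components with $\bar e=e$ make up the induced map on $Z_e$, and those with $\bar e'=e'$ make up the induced map on $Z_{e'}$. An isomorphism of derived data prescribes these two groups of components, consistently on their overlap. The remaining components are free. This proves the claim.

Elements of $R$ are the isomorphisms that are identical on $W_p$ for each boundary vertex $p$. These lines are themselves vertex spaces of the terminal datum, and for terminal data both statements are evident.
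\end{proof}

The direct sums of the terminal spaces, filtered according to their labels, form a datum with the same invariants as $\cZ(Y)$. So $\wY$ has a \emph{normal} adapted basis, whose vectors correspond to the arcs of the strands, counted with multiplicity. The final component of each vector is the initial component of the next one, except at one place on each closed strand, where they are related by $M_\gamma$.

\subsection{Symplectic leaves}
Open strands define a permutation of the boundary vertices. To each of its cycles of even length we attach the \emph{alternating product} $w_{p_1}w_{p_2}^{-1}w_{p_3}\cdots$ of the weights. Let $\varepsilon(\bs)$ be the number of these cycles. Put
\[
\fr_c=\{(\zeta+x,\ \zeta-x):\ x\in\fl\cap\fh^\perp,\ \zeta\in cSx+\fh\}\subset\fl\oplus\fl .
\]
Then $\fr_0$ is the Lie algebra of $R_0=R\times\{(t,t^{-1}):t\in T\}$. The map $S$ has central values and kills commutators, so every $\fr_c$ is a subalgebra. Let $R_c$ be its connected Lie group. By a $T$-\emph{leaf} or a $\TT$-\emph{leaf} we mean the union of all translates of a symplectic leaf.

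\begin{theorem}\label{leaves}
Let $\alpha\ne\beta$.

{\rm(i)} Two points of $\cY_d$ lie over the same symplectic leaf of $\cM_d$ if and only if they are joined by a piecewise smooth path $Y(t)$ in $\cY_d$ such that $\cZ(Y(t))=g(t)\cZ(Y(0))$ for a piecewise smooth path $g(t)$ in $R_c$.

{\rm(ii)} For $\alpha=-\beta$, the symplectic leaves are the connected components of the sets on which $\bs$, the classes of the $M_\gamma$ and the alternating products are fixed. The $T$-leaves are the connected components of the sets on which $\bs$ and the classes of the $M_\gamma$ are fixed.

{\rm(iii)} For all $\alpha\ne\beta$, the $\TT$-leaves are the connected components of the sets on which $\bs$ is fixed and the classes of the $M_\gamma$ are fixed up to $M_\gamma\mapsto\chi(\gamma)M_\gamma$, where $\chi\in\Hom(\pi_1(\Sigma),\C^*)$.
\end{theorem}

The proof compares motions of $Y$ with motions of $\cZ(Y)$. Let $\cA_Y$ be the space of $\C[z^{\pm1}]$-linear maps $A\colon\wY\to\wW$ such that
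\[
AY_{ij}\subset W_i\oplus\dots\oplus W_j\quad\text{for all }i\le j,\qquad A\bigl((1-z)\wW\bigr)\subset\wY .
\]
Such a map induces a tangent vector $[A]\in\Hom(Y,W/Y)$. It acts on initial and final components by elements $A^0,A^\infty\in\fl$.

\begin{lemma}\label{maps}
The space $\cA_Y$ consists of the maps
\begin{equation}\label{Aform}
A=\frac{1+z}{1-z}\,\xi+\xi_+-\xi_-+\zeta,\qquad \xi\in\fn_Y,\quad\zeta\in\fl .
\end{equation}
Moreover, $[A]=\xi_+-\xi_-+\zeta \bmod\fp_Y$, $A^0=\zeta+\xi_0$ and $A^\infty=\zeta-\xi_0$.
\end{lemma}

\begin{proof}
Let $A$ be given by \eqref{Aform} and let $v\in Y_{ij}$. Since $\xi v(1)=0$, the vector $Av$ is a Laurent polynomial. We have $A(0)=2\xi_++\xi_0+\zeta$ and $A(\infty)=-2\xi_--\xi_0+\zeta$. Expanding at $0$ and at $\infty$ gives the support condition and the values of $A^0$ and $A^\infty$. The second condition follows from $\xi W\subset Y$, and the formula for $[A]$ from $\xi Y=0$.

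Conversely, any $A\in\cA_Y$ is given by a rational matrix, and $(1-z)A$ maps $W_i$ to $W_i\oplus\dots\oplus W_{i+m}$. Hence $A=\frac{1+z}{1-z}\xi+B$ with constant $\xi$ and $B$, where $(B+\xi)_-=0$ and $(B-\xi)_+=0$. This is \eqref{Aform}. Finally, $\xi Y=0$ because $AY\subset\wW$, and $\xi W\subset Y$ by the second condition.
\end{proof}

\begin{lemma}\label{paths}
Let $Y(t)$ and $g(t)\in L\times L$ be smooth paths, with $g(0)=1$. Then $\cZ(Y(t))=g(t)\cZ(Y(0))$ for all $t$ if and only if there is a smooth family $A(t)\in\cA_{Y(t)}$ with $[A]=\dot Y$ and $(A^0,A^\infty)=\dot gg^{-1}$.
\end{lemma}

\begin{proof}
Assume the first condition. The dimensions of the $Z_{ij}$, and hence of the $Y_{ij}$, are constant. So an adapted basis of $\wY(0)$ extends to a smooth family of adapted bases $v(t)$ whose initial and final components are moved by $g^0(t)$ and $g^\infty(t)$. Put $Av=\dot v$. Then $Aw\equiv\dot w \bmod\wY$ for every smooth family $w(t)\in\wY(t)$. Constant $w\in(1-z)\wW$ give $A\in\cA_Y$, and $w(t)\in Y(t)$ give $[A]=\dot Y$.

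Assume the second condition. The vector $[A]$ is represented by $A(\infty)$, which preserves the subspaces $W_1\oplus\dots\oplus W_j$. Hence $Y(t)$ is obtained from $Y(0)$ by an operator preserving them, and $\dim Y_{1j}$ is constant for $j\le m$. For $j>m$ this is automatic. The definitions of $\cA_Y$ and $[A]$ do not depend on which port is called the first, so all $\dim Y_{ij}$ are constant. Now $v\mapsto\dot v-Av$ is a connection on the vector bundle $Y_{ij}(t)$. Its parallel transport moves initial components by $g^0(t)$ and final components by $g^\infty(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leaves}]
By \eqref{block}, a smooth path in $\cY_d$ projects to a path in a leaf if and only if
\[
\dot Y\in\xi_+-\xi_-+cS\xi_0+\fh
\]
for a smooth family $\xi(t)\in\fn_Y\cap\fh^\perp$. By Lemma~\ref{maps}, this means that $\dot Y=[A]$ with $(A^0,A^\infty)\in\fr_c$. Lemma~\ref{paths} gives (i).

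Any two points of a connected algebraic set are joined in it by a piecewise smooth path, and a smooth path in an orbit of an algebraic group lifts to the group. So for $c=0$ the leaves are the images of the connected components of the preimages of $R_0$-orbits under $\cZ$. The element $(t,t^{-1})$ keeps the monodromies and multiplies the weight of a strand from $p$ to $q$ by $(t_pt_q)^{-1}$. The orbits of this action on weights are the level sets of the alternating products. With Proposition~\ref{class}, this gives the first claim of (ii).

For $t\in\TT$ we have $\cZ(tY)=(t,t)\cZ(Y)$. So the same argument applies to $T$-leaves and $\TT$-leaves, with $R_c$ multiplied by the diagonal copy of $T$ or $\TT$. In the second case the product is algebraic and independent of $c$, since $S$ has values in the Lie algebra of $\TT$. The enlarged groups in (ii) and (iii) contain $T\times T$, which acts transitively on weights. Finally, $(t,t)$ multiplies $M_\gamma$ by $t_p/t_{p'}$ for each arc of $\gamma$ ending at a side $p$. The products of these factors are exactly the numbers $\chi(\gamma)$.
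\end{proof}

\section{Strata and their realization by networks}\label{sec:strata}

\subsection{Sorted permutations}
Number the basis of $\wW$ by the integers. Let $f_Y(s)$ be the least $t$ such that $\wY$ contains a vector supported in $[s,t]$ with nonzero coordinate $s$. This is a bounded affine permutation of period $\bar n$, and $\Pi_f=\{Y:f_Y=f\}$ is an open positroid variety. We use the following facts.

The variety $\Pi_f$ is irreducible and invariant under diagonal matrices. Its codimension is the number $\ell(f)$ of inversions of $f$ per period \cite{KLS}. For generic $Y\in\Pi_f$, the coordinate functionals on $Y$ form the positroid attached to $f$, whose rank function we denote by $\rk_f$. A reduced plabic graph for $f$, which may be taken trivalent, has a perfect orientation with any given basis of the positroid as its set of sources. Its edge weights modulo gauge parametrize $\Pi_f$ birationally \cite{Po,MS}.

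Call $f$ \emph{sorted} if it decreases on each side and no arc $s\to f(s)$ joins a side to itself. For such $f$, every $Y\in\Pi_f$ satisfies \eqref{sides}, and the arcs $s\to f(s)$ glue to a collection of curves on $\Sigma$.

Call a strand system \emph{balanced} if it crosses each cut $a$ the same number $d_a$ of times in both directions. The system of any $Y$ is balanced. A balanced system, with each closed strand repeated $r_\gamma$ times, comes from exactly one sorted permutation $f_\bs$. Indeed, sortedness means that two passages through a side are ordered according to the first place where their continuations diverge, and that parallel copies of a closed strand keep their order. Thus $\bs$ determines $d$, $\bar n$, $\bar k$ and $k$. Let $\cM_\bs\subset\cM_d$ be the set of boundary measurements with strand system $\bs$.

\begin{theorem}\label{strata}
Let $\bs$ be a balanced strand system and let $f=f_\bs$.

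{\rm(i)} The set $\cM_\bs$ is nonempty if and only if, for every $j\ge1$ and every union $J\subset[1,\bar n]$ of $j$ glued pairs,
\begin{equation}\label{hall}
\rk_f(J)>j\qquad\text{and}\qquad \rk_f([1,\bar n]\setminus J)>\bar k-j .
\end{equation}
Assume that this is the case.

{\rm(ii)} $\cM_\bs$ is an irreducible locally closed Poisson subvariety of dimension
\[
\bar k(\bar n-\bar k)-\ell(f)-|d|.
\]

{\rm(iii)} A reduced plabic graph for $f$ glues to a network $N$ on $\Sigma$. The map $X_N\colon\cF_N\dashrightarrow\cM_\bs$ is Poisson, dominant, and generically finite of degree $\prod_\gamma r_\gamma!$.

{\rm(iv)} For $\alpha=-\beta\ne0$, the symplectic leaf through a point with monodromies $M_\gamma$ has codimension $\varepsilon(\bs)+\sum_\gamma\dim C(M_\gamma)$ in $\cM_\bs$.
\end{theorem}

In particular, the network in (iii) has the least possible number of parameters. The proof takes the rest of this section. Its main point is that a generic point of $\cM_\bs$ has a realization in $\Pi_f$.

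\subsection{Markings}
A \emph{marking} of a datum is a choice of a complete flag $F_x$ in each $W_x$ that refines the future filtration, such that the two flags induced on each $Z_e$ from the two ends of $e$ coincide. A marking permutes the one-dimensional steps of the flags: a step of $F_x$ is a step in some outgoing $Z_e$, and therefore a step of the flag at the head of $e$.

The \emph{standard} flag $F_p$ is spanned by the final segments of the basis of $W_p$, that is, by the initial segments of the basis of $W_{p'}$. We number the steps of any flag $F_p$ as those of the standard one. Then a marking of $\cZ(Y)$ defines an affine permutation, and the two conditions on a marking say that it decreases on each side.

\begin{lemma}\label{marking}
Let $Y$ satisfy \eqref{sides}, and let $\bs$ be its strand system. Markings of $\cZ(Y)$ correspond bijectively to choices of an $M_\gamma$-invariant complete flag for each closed strand. Each of them defines the permutation $f_\bs$. The standard flags form a marking if and only if $f_Y$ is sorted, and then $f_Y=f_\bs$.
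\end{lemma}

\begin{proof}
The flags induced by a marking on the $Z_e$ form a marking of the derived datum, because both flags on $Z_{ee'}$ come from the flag at the middle vertex. Conversely, take a marking of the derived datum. The flags in the outgoing spaces $Z_{e'}$ assemble to a flag in $W_x$. The flag it induces on an incoming $Z_e$ refines the future filtration of $Z_e$ and agrees with the given flag on every $Z_{ee'}$, so it is the given flag. This bijection preserves the permutation of steps. The first two claims are thus reduced to the terminal datum, where they are evident.

For the last claim, choose periodically vectors $v_s\in\wY$ whose supports have ends $s$ and $f_Y(s)$. They form an adapted basis, and their initial and final components split the standard flags. Hence the standard flags form a marking exactly when $f_Y$ decreases on each side, and its permutation is then $f_Y$.
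\end{proof}

\subsection{Two consequences of minimality}

\begin{lemma}\label{strip}
Let $\sigma_a,\sigma_{a'}\colon V\to V_a$ be linear maps, one pair for each cut. Suppose that $\dim V\ge\sum\dim V_a>0$, and that at least two of the maps are nonzero on each nonzero vector. Then there is a subspace $V'\ne0$ with $\sigma_aV'=\sigma_{a'}V'$ for all $a$ and $\dim V'\ge\sum_a\dim\sigma_aV'$.
\end{lemma}

\begin{proof}
Take a minimal nonzero collection of subspaces $V'_a\subset V_a$ whose common preimage $V'$ satisfies $\dim V'\ge\sum\dim V_a'$. Suppose that $\sigma_pV'\ne V'_a$ for $p=a$ or $p=a'$. Replace $V_a'$ by a hyperplane containing $\sigma_pV'$. Then $\dim V'$ drops by at most one, so the new collection must be zero. This means that all maps except $\sigma_{p'}$ vanish on $V'\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{rigid}
Let $Y$ be minimal, and let $\fm_a\subset\gl_{d_a}$ be subspaces, not all zero. Let $\fa$ be the space of all $\theta\in\fl\cap\fp_Y$ that vanish on $\C^n$ and satisfy $\theta_a,\theta_{a'}\in\fm_a$ for all $a$. Then $\dim\fa<\sum\dim\fm_a$.
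\end{lemma}

\begin{proof}
If $\theta\in\fa$ is supported on one side $p$, then $\theta Y\subset Y\cap W_p$, and $\theta=0$ by \eqref{sides}. So if the inequality fails, Lemma~\ref{strip} gives a subspace $\fa'\ne0$ whose projections to the two sides of each cut coincide. Moving along the Cayley tree of $\pi$, choose $\theta(g)\in\fa'$ for all $g\in\pi$ so that $\theta(1)\ne0$ and $\theta(\lambda_ag)_{a'}=\theta(g)_a$.

Let $y=\sum y(g)g$ be a solution, so that $y(\lambda_ag)_{a'}=y(g)_a$. The series $\sum\theta(g)y(g)\,g$ has well-ordered support, is a solution, and has zero boundary part. By Proposition~\ref{minimal}(i) it vanishes, and therefore $\theta(1)Y=0$. By \eqref{sides}, $\theta(1)=0$, a contradiction.
\end{proof}

\subsection{Irreducibility}
Let $\cE$ be the set of pairs $(Y,F)$, where $Y\in\cY_d$ has strand system $\bs$ and $F$ is a marking of $\cZ(Y)$. On the locus where the dimensions in a derived datum are fixed, its spaces form vector bundles, and fixing the dimensions at the next stage is a rank condition. So $\cM_\bs$ and $\cE$ are locally closed. A point of $\cE$ gives two flags $F_a,F_{a'}$ in $\C^{d_a}$.

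\begin{lemma}\label{dense}
The points at which $F_a$ and $F_{a'}$ are opposite for all $a$ are dense in $\cE$. The eigenvalues of the $M_\gamma$, ordered by the marking, define a dominant map $\cE\to(\C^*)^{\sum r_\gamma}$, provided that $\cE\ne\varnothing$.
\end{lemma}

\begin{proof}
Let $\fb_p$ be the Lie algebra stabilizing $F_p$. For $A$ as in \eqref{Aform} and a side $p$,
\begin{equation}\label{defect}
A^0_p-A^\infty_{p'}=(\zeta_p-\zeta_{p'})+(\xi_p+\xi_{p'}).
\end{equation}
Call $A$ \emph{admissible} if this lies in $\fb_p$ for all sides $p$. The map $\xi\mapsto(\xi_a+\xi_{a'})_a$ is dual to the injection $\fh\to\gl(W)/\fp_Y$, so the elements \eqref{defect} can be prescribed arbitrarily. Hence admissible maps form a vector bundle over the product of $\cY_d$ and the flag varieties.

Extend an admissible $A$ at $(Y,F)\in\cE$ to a local section of this bundle, and solve the equations $\dot Y=[A]$, $\dot F_p=A^0_pF_p$ and $\dot gg^{-1}=(A^0,A^\infty)$. By Lemma~\ref{paths}, $\cZ(Y(t))=g(t)\cZ(Y)$. By admissibility, $F_p(t)=g^0_p(t)F_p=g^\infty_{p'}(t)F_p$. So $F(t)$ is a marking with the same permutation as $F$, and the path stays in $\cE$ by Lemma~\ref{marking}.

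An eigenvalue of $M_\gamma$ is the composition of the isomorphisms between steps along a closed curve of $f_\bs$. Its logarithmic derivative along our path is minus the sum of the diagonal entries of \eqref{defect} at these steps. Different curves use different steps, so the derivatives can be prescribed arbitrarily. This proves the second claim.

The relative positions of the pairs $F_a,F_{a'}$ are locally constant on a dense open subset of $\cE$. Let $(Y,F)$ belong to it, and put $\fm_a=(\fb_a+\fb_{a'})^\perp$. We must show that all $\fm_a$ vanish. By \eqref{defect}, an element $\xi\in\fn_Y$ occurs in an admissible $A$ whenever $\xi_a+\xi_{a'}\in\fm_a^\perp$ for all $a$. Along the corresponding path, $F_a$ is moved by $A_a^0$ and $F_{a'}$ by $A_a^\infty$. Their relative position is constant, so $2\xi_a=A^0_a-A^\infty_a\in\fb_a+\fb_{a'}$. Thus, for $\xi\in\fn_Y$,
\[
\xi_a+\xi_{a'}\in\fm_a^\perp\ \text{ for all }a\quad\Longrightarrow\quad\xi_a\in\fm_a^\perp\ \text{ for all }a .
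\]
Pass to annihilators, using $\fn_Y^\perp=\fp_Y$. For each $x\in\bigoplus\fm_a$, placed at the sides $a$, we find $h\in\fh$ with components in the $\fm_a$ such that $x-h\in\fp_Y$. So $\theta\mapsto(\theta_a-\theta_{a'})_a$ maps the space $\fa$ of Lemma~\ref{rigid} onto $\bigoplus\fm_a$. By that lemma, all $\fm_a$ are zero.
\end{proof}

\subsection{Proof of Theorem~\ref{strata}}
We use Rado's theorem in the following form \cite[Section~11.2]{Ox}. Given finite sets of vectors $B_1,\dots,B_l$, the largest number of independent vectors that can be chosen from distinct sets is
\[
\min_{I\subset[1,l]}\Bigl(\rk\bigcup_{i\in I}B_i+l-|I|\Bigr).
\]

\smallskip
\emph{Part} (ii). The group $H$ acts transitively on collections of opposite flags, and the standard collection has stabilizer $T_H$. By Lemmas~\ref{marking} and~\ref{dense}, $(\Pi_f\cap\cY_d)/T_H$ is a dense open subset of $\cE/H$. The map $\cE/H\to\cM_\bs$ is onto. Hence $\cM_\bs$ is nonempty exactly when $\Pi_f$ contains a minimal realization, and it is then irreducible. At a generic point the eigenvalues of each $M_\gamma$ are distinct, so there are exactly $\prod r_\gamma!$ markings. Therefore
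\begin{equation}\label{cover}
(\Pi_f\cap\cY_d)/T_H\to\cM_\bs
\end{equation}
is dominant of degree $\prod r_\gamma!$, which gives the dimension. The variety $\cM_\bs$ is $\TT$-invariant, and by Theorem~\ref{leaves} it is a union of symplectic leaves.

\smallskip
\emph{Part} (i). Inequalities \eqref{hall} are conditions \eqref{M1} and \eqref{M2} for generic $Y\in\Pi_f$ and coordinate subspaces $U_a$. So they are necessary. Assume them, and take a generic $Y\in\Pi_f$. Let $t\in(\C^*)^{|d|}$ act diagonally on the sides $a$ and trivially on the other ports, so that $tY\in\Pi_f$. We show that $tY$ satisfies \eqref{M1} for generic $t$. The same argument for $Y^\perp$ gives \eqref{M2}.

Let $V\subset Y$ consist of the vectors with zero boundary part. We may assume that $u=\dim V>0$. For $\rho=(\rho_a)\in\prod_aGL_r$ consider
\[
\delta_{t,\rho}\colon V\otimes\C^r\to\bigoplus_aW_a\otimes\C^r,\qquad y\mapsto\bigl(y_{a'}-(t_a\otimes\rho_a)y_a\bigr)_a .
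\]
We claim that the set of $(t,\rho)$ at which this map is not injective has codimension at least two.

Fix a glued pair. By \eqref{hall}, any $j<|d|$ glued pairs of coordinates have rank at least $u-|d|+j+1$ on $V$. By Rado's theorem, $V^*$ has a basis of $u$ coordinates taken from distinct pairs other than the fixed one. The rows of $\delta_{t,\rho}$ belonging to these pairs give a maximal minor that does not involve the component of $t$ at the fixed pair. As a polynomial in $t$, this minor has an extreme coefficient obtained by keeping only the chosen coordinate in each pair. That coefficient is a nonzero constant times a product of the $\det\rho_a$, so it is invertible. A common factor of all these minors is therefore independent of $t$, up to a monomial, and divides an invertible function. This proves the claim.

Hence, for generic $t$ and all $r\le u$, the bad values of $\rho$ have codimension at least two. Suppose that $tY$ violates \eqref{M1}. By \eqref{sides} and Lemma~\ref{strip}, there is a nonzero $V'\subset tV$ whose projections $\sigma_a,\sigma_{a'}$ have a common image $U_a$, with $r=\dim V'\ge|U|$. Two surjections onto the same space differ by an automorphism of the source, so $\sigma_{a'}=\sigma_a\theta_a$ with $\theta_a\in GL(V')$. Identify $\C^r$ with the dual of $V'$ and consider the map
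\[
(\sigma_{a'}\otimes1-\sigma_a\otimes\rho_a)_a\colon V'\otimes\C^r\to\bigoplus_aU_a\otimes\C^r .
\]
For $\rho_a=\theta_a^*$ it kills the identity tensor. Its source is at least as large as its target, so it fails to be injective on a set of $\rho$ of codimension at most one. This is a contradiction.

\smallskip
\emph{Part} (iii). Apply Rado's theorem to the $|d|$ glued pairs and to $k$ copies of the set of boundary coordinates. By \eqref{hall}, any $j$ pairs have rank at least $j$, and together with the boundary coordinates they have rank at least $k+j$. So the positroid has a basis with exactly one element in each glued pair. The corresponding perfect orientation glues to a network $N$. No edge closes up to a circle without vertices, by \eqref{M1}. The space $\cF_N$ is the quotient by $T_H$ of the space of weights in the disk modulo gauge. So $X_N$ is birationally equivalent to \eqref{cover}. It is Poisson by Proposition~\ref{bracket}.

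\smallskip
\emph{Part} (iv). The tangent space at $Y$ to the preimage of a leaf consists of the vectors $[A]$ with $(A^0,A^\infty)\in\fr_0$. Such $A$ form a space of dimension $\dim(\fn_Y\cap\fh^\perp)+\dim\fh=\bar k(\bar n-\bar k)$. Apply Lemma~\ref{paths} to a constant path. It shows that those $A$ with $[A]=0$ map onto the Lie algebra of the stabilizer of $\cZ(Y)$ in $R_0$. The kernel consists of the endomorphisms of $\wY$ taking each $Y_{ij}$ to $Y_{i+1,j-1}$. Its dimension is $\sum\dim Z_{ij}\dim Y_{i+1,j-1}$, which depends only on $\bs$.

The subgroup of $\{(t,t^{-1})\}$ preserving the weights has dimension $\varepsilon(\bs)$. By Proposition~\ref{class}, the leaf has dimension
\[
\kappa-\varepsilon(\bs)-\sum_\gamma\dim C(M_\gamma),
\]
where $\kappa$ depends only on $\bs$. The torus $T$ keeps the monodromies and changes the alternating products arbitrarily. So, by Lemma~\ref{dense}, these products and the characteristic polynomials of the $M_\gamma$ define a dominant map from $\cM_\bs$ to a space of dimension $\varepsilon(\bs)+\sum r_\gamma$. By Theorem~\ref{leaves}(ii), its generic fiber is a finite union of leaves, on which $\dim C(M_\gamma)=r_\gamma$. Hence $\kappa=\dim\cM_\bs$. \qed

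\section{Symplectic leaves in the space of Grassmannian loops}\label{sec:annulus}

\subsection{Classification theorem}
Let $\Sigma$ be an annulus. The ports are the $n_1$ outer vertices, the side $a$, the $n_2$ inner vertices and the side $a'$. The universal cover is a strip made of copies $\Delta_\nu$ of $\Delta$, with side $a$ of $\Delta_\nu$ glued to side $a'$ of $\Delta_{\nu+1}$. On each of its two boundary lines we number the lifted vertices by integers, in the direction of increasing $\nu$. The counterclockwise order goes up line~1 (outer) and then down line~2 (inner).

A strand system now consists of a periodic permutation of these vertices, with fixed points of two kinds, and of two multiplicities $r_+,r_-\ge0$. The latter belong to the core circle, traversed with increasing and with decreasing $\nu$. The corresponding monodromies are $M_+$ and $M_-$. Let $\ind\gamma$ be the increment of $\nu$ along an open strand $\gamma$, and let $r$ be the number of strands from the outer circle to the inner one. A strand returning to its own line is \emph{short} if the counterclockwise interval from its start to its end is finite, and \emph{long} otherwise. The trivial strands $(i,i)$ are short, and $(i,i+m)$ are long.

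Let $\cM(\bs,M_+,M_-)$ be the set of loops with strand system $\bs$ and monodromies conjugate to $M_\pm\in GL_{r_\pm}$.

\begin{theorem}\label{annulus}
The set $\cM(\bs,M_+,M_-)$ is nonempty if and only if the following conditions hold.

{\rm(a)} $\sum\ind\gamma+r_+-r_-=0$, the sum taken over the open strands. If $r=0$, then $\sum\ind\gamma=0$ for each boundary circle separately.

{\rm(b)} $\dim\ker(1-\lambda M_+)+\dim\ker(\lambda-M_-)\le r$ for every $\lambda\in\C^*$.

\noindent In this case it is connected, and it lies in $LG_k(n)$, where $k-r$ is the number of short strands.

Consequently, for $\alpha=-\beta\ne0$ these sets are exactly the $T$-leaves of $\cP^{n_1}_{\alpha,\beta}$. For all $\alpha\ne\beta$, the $\TT$-leaves are exactly the unions $\bigcup_{t\in\C^*}\cM(\bs,tM_+,t^{-1}M_-)$.
\end{theorem}

The last two statements follow from the others and Theorem~\ref{leaves}. To prove the others, we express the invariants through the loop itself.

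\subsection{Strands of a loop}
Write $\cO=\C[\lambda^{\pm1}]$ and $\cO^n=\cV_1\oplus\cV_2$, according to the two circles. The vertices of line $h\in\{1,2\}$ form a $\C$-basis $e_i$ of $\cV_h$, with $e_{i+n_h}=\lambda e_i$. View a loop as a subspace $X\subset\C(\lambda)^n$. Let $K_h=X\cap\cV_h$, and let $P_h$ be the intersection of $\cV_h$ with the projection of $X$. The modules $K_h$, $E_h=P_h/K_h$ and $Q_h=\cV_h/P_h$ are free. Over $\C(\lambda)$, the loop identifies $E_1$ with $E_2$. By the Smith--McMillan theorem, these modules have bases $u_l$ and $u_l'$ in which $p_lu_l$ is identified with $q_lu_l'$. Here $p_l$ and $q_l$ are coprime polynomials with nonzero constant terms.

A \emph{$0$-chain} of period $n_h$ on a free $\cO$-module $\cN$ is a decreasing sequence of $\C[[\lambda]]$-lattices $\cN_{\ge i}\subset\cN\otimes\C((\lambda))$, with quotients of dimension at most one and with $\lambda\cN_{\ge i}=\cN_{\ge i+n_h}$. The \emph{$0$-index} of a vector is the largest $i$ such that it lies in $\cN_{\ge i}$. An \emph{$\infty$-chain} $\cN_{\le j}$ and the \emph{$\infty$-index} are defined in the same way over $\C((\lambda^{-1}))$. The lowest and the highest $e_i$ in a vector define chains on $\cV_h$, and these induce chains on $K_h$, $E_h$ and $Q_h$.

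By the Bruhat and Birkhoff decompositions \cite[Chapter~8]{PS}, any two chains are split by a common basis. It is a basis over the local field if the chains are at the same point, and over $\cO$ otherwise. The pairs of indices of its vectors, and of their multiples by powers of $\lambda$, form a complete invariant of the two chains, their \emph{relative position}.

\begin{lemma}\label{intrinsic}
{\rm(i)} The short strands on line $h$ form the relative position of the two chains on $K_h$, and the long ones that of the two chains on $Q_h$. They run from the $0$-index to the $\infty$-index on line~$1$, and in the opposite direction on line~$2$.

{\rm(ii)} The strands from line~$1$ to line~$2$ form the relative position of the two $0$-chains on $E_1\simeq E_2$. The strands from line~$2$ to line~$1$ form that of the two $\infty$-chains.

{\rm(iii)} $\bigoplus\cO/q_l\simeq\coker(1-\lambda M_+)$ and $\bigoplus\cO/p_l\simeq\coker(\lambda-M_-)$.
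\end{lemma}

\begin{proof}
Let $Y$ be a minimal realization of $X$, with a normal adapted basis. A \emph{flow} is a series $\sum_{\nu\in\Z}y^\nu\lambda^\nu$, possibly infinite in both directions, with $y^\nu\in Y$ and $y_a^\nu=y^{\nu+1}_{a'}$. Over $\cO$ the map $\delta$ is a split surjection, and its kernel is identified with the direct summand $X_\cO=X\cap\cO^n$ of $\cO^n$. So flows are the combinations of a basis of $X_\cO$ with two-sided series as coefficients. If the boundary part of a flow vanishes near one end of the strip, then so do these coefficients and the flow itself.

\emph{Claim.} The strand starting at a vertex $b$ ends at the first $b'$, counterclockwise, for which some flow is nonzero at $b$ and has boundary part supported in $[b,b']$. If all flows vanish at $b$, the strand is trivial and long.

The strand is trivial and long exactly when all vectors of $Y$ vanish at $b$. In any other case, the basis vectors along the strand agree on the sides that it crosses. Beyond any other side we extend them by zero if that side is outside the interval of the strand, and by \eqref{sides} otherwise. This gives a flow as required.

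Conversely, take a flow that is nonzero at $b$ and supported in some $[b,b']$. If an end of the strip is outside $[b,b']$, the flow vanishes near that end. By \eqref{sides}, it then vanishes in all $\Delta_\nu$ that lie on this end's side of those met by the chord $bb'$. So if the chord enters $\Delta_\nu$ at port $i$ and leaves at port $j$, then $y^\nu\in Y_{ij}$. Expand these vectors in the basis. The first arc of the strand from $b$ has a nonzero coefficient. If an arc with a nonzero coefficient ends at the side where the chord leaves, the next arc has the same coefficient. Otherwise it ends at a port in $[b,b']$, and so does the strand, since it never returns across a side. This proves the Claim.

Let $b=e_i$ be on line~1. The index $i$ is a jump of the $0$-chain on exactly one of $K_1$, $E_1$, $Q_1$.

In the first case, the strand ends at the least $\infty$-index of a vector of $K_1$ with $0$-index $i$.

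In the second case there is no such vector. Flows supported in an interval ending on line~2 are vectors of $X\otimes\C((\lambda))$. The strand ends at the largest $0$-index in $E_2$ of a vector with $0$-index $i$ in $E_1$.

In the third case the strand is long. Multiplication by a nonzero polynomial is onto on two-sided series. So the restrictions of flows to line~1 are exactly the series killed by all finitely supported functionals vanishing on $P_1$. The strand therefore ends at the largest $j$ for which such a functional is supported in $[j,i]$ and is nonzero at $i$. The functionals dual to a split basis of $Q_1$ form a basis of these functionals, and the ends of their supports are the two indices of the basis vectors.

In all three cases we obtain the stated relative position. Line~2 is symmetric. This proves (i) and (ii).

The module $\bigoplus\cO/q_l$ is the torsion of $\coker(X_\cO\to\cV_2)$. Since $\delta$ is onto, this is the cokernel of $Y\otimes\cO\to(W_a\otimes\cO)\oplus\cV_2$. The second component of this map is constant and has kernel $Y_{a'a}\otimes\cO$. So the torsion equals that of the cokernel of $\delta$ restricted to $Y_{a'a}\otimes\cO$. In the normal basis this restriction is a direct sum over strands. An open strand gives a bidiagonal block with invertible entries, whose cokernel is $0$ or $\cO$. The closed strand gives $1-\lambda M_+$. The statement about $p_l$ is symmetric.
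\end{proof}

\subsection{Proof of Theorem~\ref{annulus}}
For a module with a $0$-chain and an $\infty$-chain, define its \emph{degree} as the sum of the differences ($\infty$-index minus $0$-index) over a split basis. It can be computed in the top exterior power, so it is additive in exact sequences. The modules $\cV_h$ have degree zero.

\smallskip
\emph{Necessity.} The first equality in (a) says that $\bs$ is balanced. If $r=0$, Lemma~\ref{intrinsic} gives $\deg\cV_h=\pm n_h\sum\ind\gamma$, the sum taken over circle $h$. Condition (b) holds because $p_l$ and $q_l$ are coprime for $l=1,\dots,r$. The formula for $k$ is $\dim X=\rk K_1+\rk K_2+r$.

\smallskip
\emph{Configurations.} Assume (a) and (b). By (b), there are $r$ coprime pairs $p_l,q_l$ as in Lemma~\ref{intrinsic}(iii), and the Smith--McMillan form of $\diag(q_l/p_l)$ is determined by $M_\pm$. Take free modules $\cN_h=K_h\oplus E_h\oplus Q_h$ with fixed bases and with the ranks prescribed by $\bs$. Let $X_0$ be spanned by $K_1$, $K_2$ and the vectors $p_lu_l+q_lu_l'$.

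A \emph{configuration} is a choice of a $0$-chain and an $\infty$-chain on each $\cN_h$. It is \emph{standard} if the two indices of every vector of the split bases are equal. These bases are then unique up to scaling. They identify $\cN_h$ with $\cV_h$ and turn $X_0$ into a loop, defined up to $T$. Every loop in $\cM(\bs,M_+,M_-)$ arises in this way.

Define a \emph{model} configuration by assigning indices to the fixed bases so that the relative positions in Lemma~\ref{intrinsic} are those of $\bs$. If $r=0$, both $\cN_h$ have degree zero by (a). If $r>0$, then, since $p_lu_l$ is identified with $q_lu'_l$,
\[
\frac{\deg\cN_1}{n_1}-\frac{\deg\cN_2}{n_2}=\sum\ind\gamma+\sum_l(\deg q_l-\deg p_l)=0 .
\]
Both fractions are integers. Shifting the $0$-indices of $u_1$ and $u_1'$ by the same number of periods, we make both of them zero.

Consider the pairs of automorphisms of $\cN_1$ and $\cN_2$, over a local field, that preserve $K_h$ and $K_h\oplus E_h$, induce the identity on $K_h$ and $Q_h$, and induce the same automorphism of $E_1\simeq E_2$, with determinant of order zero. Let $\cG$ be the product of these groups over $\C((\lambda))$ and over $\C((\lambda^{-1}))$. The first factor acts on the $0$-chains and the second on the $\infty$-chains. The action preserves the degrees and the relative positions in Lemma~\ref{intrinsic}. Let $\cC$ be the orbit of the model. Its standard configurations give loops in $\cM(\bs,M_+,M_-)$.

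They give all such loops. Indeed, automorphisms of $K_h$ and $Q_h$ over $\cO$ preserve $X_0$, and we use them to make the chains on $K_h$ and $Q_h$ equal to those of the model. The chains on $E_1\simeq E_2$ can be brought to those of the model by an automorphism over each local field. Two chains on $\cN_h$ with the same induced chains on $K_h,E_h,Q_h$ differ by a block unipotent map. It remains to adjust the determinants. Since the degrees are zero, the order of the determinant at $0$ equals the degree of the determinant at $\infty$. Multiplying $u_1$ and $u_1'$ by a power of $\lambda$ preserves $X_0$ and makes both numbers zero.

Any two points of $\cC$ lie on an algebraic curve in $\cC$ parametrized by a cofinite subset of $\C$. To see this, write each component of an element of $\cG$ as a product of elementary unipotent matrices and a matrix $\diag(\varphi,1,\dots,1)$ on $E_1\simeq E_2$, where $\varphi$ has order zero. Then multiply the off-diagonal entries of the factors by $t$, and replace $\varphi$ by $1+t(\varphi-1)$.

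\smallskip
\emph{Existence.} Fix $h$ and $i$, and extend $\cN=\cN_h$ to a vector bundle on $\mathbb P^1$ by the lattices $\cN_{\ge i+1}$ and $\cN_{\le i}$. Its $H^0$ is spanned by the vectors of a split basis with $0$-index greater than $i$ and $\infty$-index at most $i$. Its $H^1$ is spanned by those satisfying the two opposite inequalities. The two spaces have the same dimension, because $\deg\cN=0$. A configuration is standard if and only if they vanish for both $h$ and all $i$ modulo $n_h$. These are finitely many open conditions. As any two points of $\cC$ lie on an irreducible curve, it suffices to satisfy each of them separately.

Choose a point of $\cC$ with the least $\dim H^0$, and suppose that $0\ne v\in H^0$ and $0\ne\eta\in(H^1)^*$. In a split basis of $K_h$ the $0$-index never exceeds the $\infty$-index, so the corresponding subbundle has no sections and $v\notin K_h$. In $Q_h$ the opposite inequality holds, so the quotient bundle has no $H^1$. Hence $\eta$, viewed as a finitely supported functional on $\cN$, does not vanish on $K_h\oplus E_h$. It follows that $\eta(\psi v)\ne0$ for some $\psi=\lambda^\nu\psi_0$, where $\psi_0$ is a matrix unit that kills $K_h$ and has image in $K_h\oplus E_h$.

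Apply $1+t\psi$ to the $0$-chain if $\nu\ge0$, and to the $\infty$-chain if $\nu<0$. For small $t$ this is the action on $\cN$ of an element of $\cG$. The obstruction to deforming $v$ to first order is the class of $\pm\psi v$ in $H^1$, which is nonzero. So $\dim H^0$ drops for small $t\ne0$, a contradiction. Thus $\cC$ contains a standard configuration.

\smallskip
\emph{Connectedness.} Join two standard configurations of $\cC$ by a curve as above. All but finitely many of its points are standard, and near each of them the split bases can be chosen holomorphically. Since $T$ is connected, we get a continuous family of loops in $\cM(\bs,M_+,M_-)$ joining the two given ones. All of them have the degree $d$ determined by $\bs$, so this is a path in $\cM_d$. \qed

\begin{remark}
Rational $n_1\times n_2$ matrices are the loops that are graphs over $\cV_1$, and they form an open subset of each $\cM_d$. So Theorems~\ref{leaves} and~\ref{annulus} describe the leaves of the trigonometric bracket of \cite[Section~3.4]{GSV2} on all rational matrices, including rectangular and degenerate ones. Matrices invertible over $\cO$ correspond to $r=n_1=n_2$ and $r_\pm=0$. In that case $\bs$ is a pair of affine permutations, and we recover the double Bruhat cells of \cite{Wi,FM}.
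\end{remark}

\end{document}
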